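\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{span}

\title{Learning Low-Rank Polynomials by Filtering the Residual}
\author{Claude}
\date{Autonomous unpublished manuscript}

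\begin{document}
\maketitle

\begin{abstract}
Fitting a degree $d$ polynomial in $n$ variables takes about $n^d$ samples in general.
Chen and Meka showed that if the covariates are Gaussian and the polynomial depends,
non-degenerately, on an unknown $r$-dimensional projection, then both the polynomial and
the projection can be learned efficiently to accuracy $\epsilon$ from
$n(\log n)^{O(d)}\log^2(1/\epsilon)$ samples, up to a factor independent of $n$ and
$\epsilon$. Their proof combines an inductive warm start with a long analysis of
stochastic gradient descent on the Grassmannian.

We give a short, self-contained proof that needs neither part. The residual of a low-rank
hypothesis is again a low-rank polynomial, and we show that a single filtered PCA finds a
subspace carrying a constant fraction of its norm. Regressing on that subspace and
truncating back to rank $r$ therefore shrinks the error by a constant factor, from any
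starting point. The argument also removes the $(\log n)^{O(d)}$ factor, and it uses
non-degeneracy only to pass from prediction error to subspace distance.
\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{polynomial regression} one observes pairs $(x,P(x))$, where $P:\R^n\to\R$ is an
unknown polynomial of degree at most $d$, and looks for a hypothesis with small mean
squared error. There are about $n^d$ coefficients to determine, so any substantial saving
must come from additional structure. A natural kind of structure is that only a few
directions matter.

\begin{definition}
A polynomial $P:\R^n\to\R$ has \emph{rank at most $r$} if
$P(x)=p(\iprod{u_1^*}{x},\ldots,\iprod{u_r^*}{x})$ for some vectors $u_1^*,\ldots,u_r^*$
and some \emph{link polynomial} $p$. We call $U^*=\Span(u_1^*,\ldots,u_r^*)$ the
\emph{hidden subspace}.
\end{definition}

These are the multi-index models with a polynomial link. Real phase retrieval is the case
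$r=1$, $p(z)=z^2$. Chen and Meka \cite{CM20} proved that for $x\sim\N(0,\Id_n)$ they can
be learned efficiently with a number of samples that is nearly linear in $n$ and
polylogarithmic in the inverse accuracy. Their algorithm first approximates $U^*$ one
direction at a time. It then alternates gradient steps on the coefficients of $p$ with
geodesic steps on the subspace. The second phase is responsible for the polylogarithmic
dependence and for most of the proof, which runs through Taylor expansions, local
curvature and smoothness estimates, and concentration for heavy-tailed martingales.

\begin{question}
Can low-rank polynomials be learned to high accuracy without a warm start and without a
local convergence analysis?
\end{question}

\subsection{Main Result}

We show that they can, by repeating one spectral step. The hidden subspace can only be
identified if each of its directions affects $P$, so we first recall the condition used
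in \cite{CM20}.

\begin{definition}\label{def:nondeg}
Let $G(P)=\E[\nabla P(x)\nabla P(x)^\top]$ for $x\sim\N(0,\Id_n)$, and let
$0<\alpha\le1$. A nonconstant polynomial $P$ with an $r$-dimensional hidden subspace
$U^*$ is \emph{$\alpha$-non-degenerate of rank $r$} if
$G(P)\succeq\alpha\norm{G(P)}_{\op}\,\Pi_{U^*}$, where $\Pi_{U^*}$ is the orthogonal
projection onto $U^*$.
\end{definition}

The theorem we reprove is the following. Here $d_P$ is the Procrustes distance, recalled
in Section~\ref{sec:dist}.

\begin{theorem}[\cite{CM20}]\label{thm:main}
There are a universal constant $c_0$ and constants $C_0(r,d,\alpha)$ with the following
property. Let $\epsilon,\delta\in(0,1/2]$, and let $P$ be an unknown
$\alpha$-non-degenerate polynomial of rank $r$ and degree at most $d$. Given
\[
N=C_0(r,d,\alpha)\,(\ln(n/\delta))^{c_0d}\,n\ln^2(1/\epsilon)
\]
samples $(x,y)$ with $x\sim\N(0,\Id_n)$ and $y=P(x)$, one can compute in time
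$O(r^{c_0d}Nn^2)$ orthonormal vectors $u_1,\ldots,u_r$ and an $r$-variate polynomial $g$
of degree at most $d$ such that, with probability at least $1-\delta$,
\begin{enumerate}
\item $d_P(\Span(u_1,\ldots,u_r),U^*)\le\epsilon$, and
\item $\E[(y-g(\iprod{u_1}{x},\ldots,\iprod{u_r}{x}))^2]\le\epsilon\Var(y)$.
\end{enumerate}
\end{theorem}

We deduce it from a prediction guarantee that holds for every low-rank polynomial.

\begin{theorem}\label{thm:predict}
Let $\gamma,\delta\in(0,1/2]$, $L=\ln(2/\gamma)$ and $N=L\,(n+\ln(L/\delta))$. Let $P$ be
an unknown polynomial of rank at most $r$ and degree at most $d$. From $O_{r,d}(N)$
Gaussian samples and in time $O_{r,d}(Nn^2)$, one can compute an $r$-dimensional subspace
$V$ and a polynomial $Q$ of degree at most $d$, depending only on $\Pi_Vx$, such that
$\E[(P(x)-Q(x))^2]\le\gamma\Var(P)$ with probability at least $1-\delta$.
\end{theorem}

\begin{remark}
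For $\epsilon$ or $\delta$ above $1/2$, use the value $1/2$. (The bound in \cite{CM20}
must be read this way, since $\ln(1/\epsilon)\to0$ as $\epsilon\to1$.) As in \cite{CM20},
time counts real arithmetic operations, and diagonalizing a symmetric $n\times n$ matrix
costs $O(n^3)$.

Our proof, like the original, obtains one constant by compactness.
Appendix~\ref{app:explicit}, which is not needed for either theorem, computes a valid
value. It shows that the factors hidden in Theorem~\ref{thm:predict} can be taken to be
$(2rd)^{O(rd^6)}$.
\end{remark}

\subsection{Related Work}

\paragraph{Filtered PCA}
The matrix $\E[y(xx^\top-\Id)]$ goes back to Li \cite{Li92}. From \cite{CM20} we take the
idea of replacing $y$ by a bounded filter $\phi(y)$ and of bounding a trace from below,
using the fact that a large label forces a large projection onto the hidden subspace.
Chen, Klivans and Meka \cite{CKM21} applied a threshold filter to a \emph{residual} in
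order to learn ReLU networks. They use it to add one direction at a time, and their
complexity is exponential in $1/\epsilon$. Powers of the label were used by Lee, Oko,
Suzuki and Wu \cite{LOSW24}, who show in rank one that a power bounded in terms of the
degree has a nonzero Hermite coefficient of order one or two. Lemma~\ref{lem:power} is a
multivariate relative of that statement.

\paragraph{Multi-Index Models}
Diakonikolas, Iakovidis, Kane and Ren \cite{DIKR25} and Damian, Lee and Bruna
\cite{DLB25} give general algorithms that grow a subspace by conditioning on the
directions found so far. Both cover low-rank polynomials, the former by way of a
structural result of \cite{CM20}. Their bounds are polynomial in $1/\epsilon$, so they
are alternatives to the warm start and do not give Theorem~\ref{thm:main}. We know of no
earlier proof of the full theorem other than the original. See \cite{BH25} for a survey.

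\paragraph{Greedy Recovery and Truncation}
Our loop (find a support from the residual, merge, fit, prune) has the shape of CoSaMP
\cite{NT09} and of its matrix version ADMiRA \cite{LB10}. Reducing dimension with the
gradient covariance and a Poincar\'e inequality is standard; see e.g.\ \cite{CDW14}.
Lemma~\ref{lem:truncate} is the polynomial form of the quasi-optimality of the truncated
higher-order SVD \cite{DDV00}. What we add is Theorem~\ref{thm:weak}, together with the
observation that it makes such a loop contract globally.

\section{Outline of Algorithm and Analysis}

We maintain a hypothesis $Q$ that depends on an $r$-dimensional subspace $V$, and we track
only its Gaussian $L^2$ error $\norm{P-Q}$. The residual $h=P-Q$ has degree at most $d$
and rank at most $2r$, and each sample $(x,y)$ reveals $h(x)=y-Q(x)$ exactly. After
rescaling $h$, we therefore face the same kind of problem however small the error has
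become. So it suffices to make constant progress on that problem.

\subsection{Getting a Weak Learner}

Let $W$ be spanned by the top $2r$ eigenvectors of $\E[\phi(h(x))(xx^\top-\Id)]$, where
$\phi$ is a high even power capped at a constant. We do not claim that $W$ approximates
the hidden subspace of $h$. We claim only that $\E[h\mid\Pi_Wx]$ has norm comparable to
that of $h$.

To see why, suppose this conditional expectation were zero. Then $h$ would be a mean-zero
polynomial on each translate of $W^\perp$. A high power of such a polynomial has most of
its mass far from the origin, so the matrix would have a large eigenvalue on $W^\perp$.
This is impossible, because the matrix has rank at most $2r$. The size of $h$ varies from
one translate to another, which is why we filter with a power: unlike a threshold, it
treats all scales alike.

\subsection{Boosting via Regression and Truncation}

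The best approximation to $P$ by a function on $V+W$ now beats $Q$ by a constant factor.
This approximation has rank at most $r$, because conditional expectations do not increase
rank. So we can estimate it and truncate the estimate to rank $r$, losing only a constant
multiple of the estimation error. All estimates are needed only to constant accuracy
relative to $\norm{h}$, so a round uses $O_{r,d}(n)$ samples at constant confidence.

\paragraph{Roadmap}
Section~\ref{sec:prelims} collects textbook tools. Section~\ref{sec:weak} proves the weak
learning guarantee, Section~\ref{sec:boost} analyzes one round, and
Section~\ref{sec:finish} derives both theorems.

\section{Notations and Preliminaries}\label{sec:prelims}

We assume $d\ge1$ and $1\le r\le n$. Expectations are over a standard Gaussian. We write
$|x|$ for the Euclidean norm, $\norm{f}_p=\E[|f|^p]^{1/p}$, and $\norm{f}=\norm{f}_2$. For
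a subspace $V\subseteq\R^n$, let $\calP(V)$ be the space of polynomials of degree at most
$d$ that depend only on $\Pi_Vx$. Define
\[
f_V(x)=\E_{x'}\bigl[f(\Pi_Vx+\Pi_{V^\perp}x')\bigr]=\E[f\mid\Pi_Vx],
\qquad G(f)=\E[\nabla f\,\nabla f^\top].
\]
A \emph{top-$k$ eigenspace} of a symmetric matrix is the span of orthonormal eigenvectors
for its $k$ largest eigenvalues. If $k\ge n$, it is $\R^n$.

\subsection{Concentration Inequalities}

In the next two facts, $\eta\in(0,1]$ and $\delta\in(0,1/2]$.

\begin{fact}[Median of means]\label{fact:mom}
From $O(\eta^{-2}\ln(1/\delta))$ independent copies of a real random variable $Y$, one can
estimate $\E[Y]$ within $\eta\sqrt{\Var(Y)}$ with probability at least $1-\delta$. This
takes linear time and needs no knowledge of $\Var(Y)$.
\end{fact}

\begin{proof}
By Chebyshev's inequality, an average of $\lceil4/\eta^2\rceil$ copies has this accuracy
with probability at least $3/4$. Take the median of $\lceil8\ln(1/\delta)\rceil$ such
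averages and apply Hoeffding's inequality.
\end{proof}

\begin{fact}\label{fact:matrix}
Let $B\ge1$ and let $\psi:\R^n\to[0,B]$ be measurable. The average of
$\psi(x)(xx^\top-\Id)$ over $O((B/\eta)^2(n+\ln(1/\delta)))$ Gaussian samples is within
$\eta$ of its mean in operator norm, with probability at least $1-\delta$.
\end{fact}

\begin{proof}
For a unit vector $v$, the variable $\psi(x)(\iprod{v}{x}^2-1)$ has sub-exponential norm
$O(B)$. By Bernstein's inequality, its average over $N$ samples deviates from its mean by
more than $\eta/2$ with probability at most $2e^{-\Omega(N\eta^2/B^2)}$. Take a union
bound over a $1/4$-net of the sphere of size at most $9^n$. The operator norm of a
symmetric matrix is at most twice the largest absolute value of its quadratic form on
such a net. (See \cite[Lemmas 5.2, 5.4 and Corollary 5.17]{Ver12}.)
\end{proof}

\subsection{Hermite Polynomials and Gradients}

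In any orthonormal coordinates, the normalized Hermite polynomials $H_I$ of total degree
at most $d$ form an orthonormal basis of $\calP(\R^n)$, and
$\partial_jH_I=\sqrt{I_j}\,H_{I-e_j}$.

\begin{fact}[Hypercontractivity, {\cite[Chapter 5]{Jan97}}]\label{fact:hyper}
If $f$ has degree at most $d$ and $p\ge2$, then $\norm{f}_p\le(p-1)^{d/2}\norm{f}$.
\end{fact}

\begin{fact}\label{fact:proj}
Let $U,V$ be subspaces and $f\in\calP(\R^n)$.
\begin{enumerate}
\item[(a)] $f_V$ is the orthogonal projection of $f$ onto $\calP(V)$.
\item[(b)] $\norm{f-f_V}^2\le\Tr(\Pi_{V^\perp}G(f))\le d\,\norm{f-f_V}^2$.
\item[(c)] If $f\in\calP(U)$, then $f_V\in\calP(\Pi_VU)$. In particular, $f_V$ has rank at
most $\dim U$.
\end{enumerate}
\end{fact}

\begin{proof}
Expand $f=\sum_Ic_IH_I$ in coordinates adapted to $V\oplus V^\perp$, and let
$w(I)\in\{0,\ldots,d\}$ be the degree of $H_I$ in the $V^\perp$ coordinates. Averaging
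over those coordinates keeps exactly the terms with $w(I)=0$, which gives (a). Part (b)
follows from
\[
\norm{f-f_V}^2=\sum_{w(I)\ge1}c_I^2,\qquad
\Tr(\Pi_{V^\perp}G(f))=\E\bigl[|\Pi_{V^\perp}\nabla f|^2\bigr]=\sum_Iw(I)\,c_I^2.
\]
For (c), note that $f(\Pi_Vx+\Pi_{V^\perp}x')$ depends on $x$ only through the numbers
$\iprod{u}{\Pi_Vx}=\iprod{\Pi_Vu}{x}$ with $u\in U$.
\end{proof}

\subsection{Subspace Distances and Non-degeneracy}\label{sec:dist}

Let $\mathbf U,\mathbf V\in\R^{n\times r}$ have orthonormal columns spanning $U,V$. The
\emph{Procrustes distance} is $d_P(V,U)=\min_{O\in O(r)}\norm{\mathbf V-\mathbf UO}_F$. In
terms of the singular values $\sigma_i\in[0,1]$ of $\mathbf U^\top\mathbf V$,
\begin{equation}\label{eq:procrustes}
d_P(V,U)^2=2\sum_{i=1}^r(1-\sigma_i)\le2\sum_{i=1}^r(1-\sigma_i^2)
=2\Tr(\Pi_{V^\perp}\Pi_U).
\end{equation}
The next lemma is our only use of non-degeneracy.

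\begin{lemma}\label{lem:subspace}
Let $P\in\calP(U^*)$ be $\alpha$-non-degenerate of rank $r$. If $\dim V=r$ and
$Q\in\calP(V)$, then
\[
d_P(V,U^*)^2\le\frac{2rd}{\alpha}\cdot\frac{\norm{P-Q}^2}{\Var(P)}.
\]
\end{lemma}

\begin{proof}
Fact~\ref{fact:proj}(b) for the zero subspace gives
$\Var(P)\le\Tr G(P)\le r\norm{G(P)}_{\op}$. Hence
$G(P)\succeq(\alpha/r)\Var(P)\,\Pi_{U^*}$.\footnote{The introduction of \cite{CM20} gives
an informal variant of Definition~\ref{def:nondeg}, namely
$\norm{P-P_H}^2\ge\alpha\Var(P)$ whenever $\dim H=r-1$. It also implies this inequality:
for a unit vector $u\in U^*$, apply Fact~\ref{fact:proj}(b) to $H=U^*\cap u^\perp$ to get
$u^\top G(P)u\ge\alpha\Var(P)$. So our proof covers both definitions.}
By Fact~\ref{fact:proj}(b) and then (a),
\[
\frac{\alpha}{r}\Var(P)\Tr(\Pi_{V^\perp}\Pi_{U^*})\le\Tr(\Pi_{V^\perp}G(P))
\le d\,\norm{P-P_V}^2\le d\,\norm{P-Q}^2.
\]
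Now apply \eqref{eq:procrustes}.
\end{proof}

\section{Weak Learning via Filtered PCA}\label{sec:weak}

This section shows that one spectral step captures a constant fraction of any low-rank
polynomial. No eigenvalue gap is required.

\begin{theorem}\label{thm:weak}
For all $k,d\ge1$ there are an even integer $m\ge2$ and constants $B\ge1$,
$\kappa\in(0,1)$ such that the filter $\phi(t)=\min(t^m,B)$ has the following property.
Let $h\in\calP(U)$ with $\dim U\le k$ and $2\le\norm{h}\le4$, and set
\[
M=\E\bigl[\phi(h(x))(xx^\top-\Id)\bigr].
\]
If $W$ is a top-$k$ eigenspace of a symmetric matrix $\widehat M$ with
$\norm{\widehat M-M}_{\op}\le\frac1{4k}$, then $\norm{h_W}\ge\kappa\norm{h}$.
\end{theorem}

The theorem rests on the following inequality, which is invariant under rescaling $q$.

\begin{lemma}\label{lem:power}
For all $k,d\ge1$ there is an even integer $m\ge2$ such that every mean-zero polynomial
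$q$ of degree at most $d$ in $\ell\le k$ variables satisfies
\[
\E\bigl[q(z)^m(|z|^2-\ell)\bigr]\ge\E[q(z)^m].
\]
\end{lemma}

We derive the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take $m$ from Lemma~\ref{lem:power}, and set
\[
B=4\sqrt{2k}\,\bigl(16(4m)^d\bigr)^m,\qquad \kappa=\frac1{16\sqrt{2k}\,mB}.
\]
If $\norm{h_W}>1$ we are done, since $\kappa\norm{h}\le1$. Otherwise $W\ne\R^n$, and
$f=h-h_W$ satisfies $1\le\norm{f}\le4$. Let
\[
Z=\Pi_{W^\perp}U,\qquad \ell=\dim Z\le k,\qquad \chi(x)=|\Pi_Zx|^2-\ell,
\]
so that $\norm{\chi}=\sqrt{2\ell}\le\sqrt{2k}$. We compare the correlations of $\chi$ with
$\phi(h)$ and with $f^m$.

If $v\perp U$ is a unit vector, then $\iprod{v}{x}$ is a standard Gaussian independent of
$(h(x),\Pi_{v^\perp}x)$, so $Mv=0$. Thus $M$ has rank at most $k$, and by Weyl's
inequality the $(k+1)$-st largest eigenvalue of $\widehat M$ is at most $\frac1{4k}$.
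Every unit vector $v\perp W$ therefore has
$v^\top Mv\le v^\top\widehat Mv+\frac1{4k}\le\frac1{2k}$. Summing over an orthonormal
basis of $Z$ gives
\begin{equation}\label{eq:small}
\E[\phi(h)\,\chi]\le1/2.
\end{equation}

Since $U\subseteq W\oplus Z$, the polynomial $f$ depends only on the independent vectors
$\Pi_Wx$ and $\Pi_Zx$. Since $f_W=0$, fixing $\Pi_Wx$ leaves a mean-zero polynomial of
degree at most $d$ on $Z$. Apply Lemma~\ref{lem:power} to it and average over $\Pi_Wx$:
\begin{equation}\label{eq:large}
\E[f^m\chi]\ge\E[f^m]\ge\norm{f}^m\ge1.
\end{equation}

The filter is $mB$-Lipschitz and satisfies $0\le t^m-\phi(t)\le t^{2m}/B$. Also
$\norm{f^{2m}}=\norm{f}_{4m}^{2m}\le(16(4m)^d)^m$ by Fact~\ref{fact:hyper}. Hence
\[
\norm{f^m-\phi(h)}\le\norm{f^m-\phi(f)}+\norm{\phi(f)-\phi(h)}
\le\frac1{4\sqrt{2k}}+mB\norm{h_W}.
\]
Subtracting \eqref{eq:small} from \eqref{eq:large} and using Cauchy--Schwarz, we get
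\[
\frac12\le\E\bigl[(f^m-\phi(h))\,\chi\bigr]\le\frac14+\sqrt{2k}\,mB\norm{h_W}.
\]
So $\norm{h_W}\ge4\kappa\ge\kappa\norm{h}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:power}}

\begin{proof}
Adding a variable on which $q$ does not depend changes neither side, so assume $\ell=k$.
Let $K=\{z\in\R^k:|z|^2\le2k+2\}$. We claim that for some even $m=m(k,d)\ge2$,
\begin{equation}\label{eq:sup}
\max_K|q|\le\tfrac12\norm{q}_m
\qquad\text{for all mean-zero $q$ of degree at most $d$.}
\end{equation}
By scaling, it suffices to consider the compact set $\Sigma$ of such $q$ with
$\norm{q}=1$. The sets $\Sigma_m=\{q\in\Sigma:\norm{q}_m>2\max_K|q|\}$ are open in
$\Sigma$ and increase with $m$. They cover $\Sigma$: each $q\in\Sigma$ is nonconstant,
hence unbounded, so $\norm{q}_m\to\infty$. By compactness $\Sigma_m=\Sigma$ for all large
$m$, which proves \eqref{eq:sup}.

By \eqref{eq:sup}, $\E[q^m\mathbf 1_K]\le2^{-m}\E[q^m]\le\frac12\E[q^m]$. Therefore
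\[
\E[q^m|z|^2]\ge(2k+2)\,\E[q^m\mathbf 1_{\R^k\setminus K}]\ge(k+1)\,\E[q^m].\qedhere
\]
\end{proof}

\section{Boosting via Regression and Truncation}\label{sec:boost}

From now on, $\phi$ and $\kappa$ are those of Theorem~\ref{thm:weak} for $k=2r$. One round
of our algorithm is the procedure \textsc{Refine} (Algorithm~\ref{alg:refine}). A subspace
is stored as an orthonormal basis, and a polynomial on it by its Hermite coefficients in
that basis. Every estimate uses fresh samples, on which the residual $h=P-Q$ is evaluated
as $y-Q(x)$. The required accuracies are listed in \eqref{eq:accuracy} below.

\begin{algorithm}[ht]
\caption{\textsc{Refine}$(V,Q,\delta)$}\label{alg:refine}
\DontPrintSemicolon
\KwIn{An $r$-dimensional subspace $V$, a polynomial $Q\in\calP(V)$, failure probability
$\delta$}
\KwOut{An $r$-dimensional subspace $V'$ and a polynomial $Q'\in\calP(V')$}
Let $s^2$ be a median-of-means estimate of $\E[h^2]$. If $s=0$, return $(V,Q)$.\;
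Let $\widehat M$ be an empirical average of $\phi(3h(x)/s)(xx^\top-\Id)$, and let $W$ be
a top-$2r$ eigenspace of $\widehat M$.\;
Let $S=V+W$, and let $H_1,\ldots,H_D$ be a Hermite basis of $\calP(S)$. Set
$F=Q+\sum_j\widehat c_jH_j$, where $\widehat c_j$ is a median-of-means estimate of
$\E[hH_j]$.\;
Let $V'\subseteq S$ be a top-$r$ eigenspace of $G(F)$. Return $V'$ and $Q'=F_{V'}$.\;
\end{algorithm}

In the last step $V'$ can be chosen inside $S$, because $G(F)$ is positive semidefinite
with range in $S$, and $\dim S\ge r$.

\begin{theorem}[Guarantee for \textsc{Refine}]\label{thm:refine}
Let $P$ have rank at most $r$ and degree at most $d$, and let $\delta\in(0,1/2]$. For
every input $(V,Q)$, with probability at least $1-\delta$,
\[
\norm{P-Q'}\le(1-\kappa^2/4)\,\norm{P-Q}.
\]
The procedure uses $O_{r,d}(n+\ln(1/\delta))$ samples and time
$O_{r,d}(n^2(n+\ln(1/\delta)))$.
\end{theorem}

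We will use the fact that the last step is a nearly optimal rank-$r$ approximation.

\begin{lemma}\label{lem:truncate}
Let $F,R\in\calP(\R^n)$, where $R$ has rank at most $r$, and let $V'$ be a top-$r$
eigenspace of $G(F)$. Then $\norm{F-F_{V'}}\le\sqrt d\,\norm{F-R}$.
\end{lemma}

\begin{proof}
Choose $U$ of dimension $r$ with $R\in\calP(U)$. A top-$r$ eigenspace maximizes
$\Tr(\Pi_XG(F))$ over all $r$-dimensional subspaces $X$. So Fact~\ref{fact:proj}(a,b)
gives
\[
\norm{F-F_{V'}}^2\le\Tr(\Pi_{V'^\perp}G(F))\le\Tr(\Pi_{U^\perp}G(F))
\le d\,\norm{F-F_U}^2\le d\,\norm{F-R}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
If $h=0$, the procedure returns $Q=P$. So assume $h\ne0$.

\emph{Estimates.} Let $\eta=\kappa^2/(4+4\sqrt d)$, and let $M$ be the mean of
$\widehat M$ given $s$. We require
\begin{equation}\label{eq:accuracy}
\bigl|s^2-\norm{h}^2\bigr|\le\frac{\norm{h}^2}{4},\qquad
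\norm{\widehat M-M}_{\op}\le\frac1{8r},\qquad
\bigl|\widehat c_j-\E[hH_j]\bigr|\le\frac{\eta\norm{h}}{\sqrt D}\quad\text{for all }j.
\end{equation}
Since $\dim S\le3r$, we have $D\le D_0=\binom{3r+d}{d}$. By Cauchy--Schwarz and
Fact~\ref{fact:hyper}, $\Var(h^2)\le9^d\norm{h}^4$ and $\Var(hH_j)\le9^d\norm{h}^2$. Apply
Fact~\ref{fact:mom} or Fact~\ref{fact:matrix} to each estimate, conditionally on the
earlier ones, with failure probability $\delta/(D_0+2)$. This gives \eqref{eq:accuracy}
with probability at least $1-\delta$ from $O_{r,d}(n+\ln(1/\delta))$ samples, a number
that does not depend on $\norm{h}$.

\emph{Contraction.} Assume \eqref{eq:accuracy}. The polynomial $3h/s$ has rank at most
$2r$ and norm in $[2,4]$. Theorem~\ref{thm:weak} and $W\subseteq S$ therefore give
$\norm{h_S}\ge\norm{h_W}\ge\kappa\norm{h}$. Since $V\subseteq S$, we have
$P_S=Q+h_S=Q+\sum_j\E[hH_j]H_j$. By Pythagoras and \eqref{eq:accuracy},
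\[
\norm{P-P_S}=\norm{h-h_S}\le\sqrt{1-\kappa^2}\,\norm{h},
\qquad \norm{P_S-F}\le\eta\norm{h}.
\]
By Fact~\ref{fact:proj}(c), $P_S$ has rank at most $r$. So Lemma~\ref{lem:truncate} with
$R=P_S$ gives $\norm{F-Q'}\le\sqrt d\,\eta\norm{h}$. Adding the three bounds,
\[
\norm{P-Q'}\le\bigl(1-\kappa^2/2+(1+\sqrt d)\,\eta\bigr)\norm{h}
=(1-\kappa^2/4)\,\norm{h}.
\]

\emph{Time.} Each sample is processed in time $O_{r,d}(n^2)$, and diagonalizing
$\widehat M$ costs $O(n^3)$. What remains is to manipulate $O(r)$ basis vectors and
polynomials in at most $3r$ variables, at cost $O_{r,d}(n)$. In particular, $G(F)$ and
$F_{V'}$ are computed exactly from the coefficients of $F$.
\end{proof}

\section{Putting Everything Together}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:predict}]
Let $T=\lceil2L/\kappa^2\rceil$ and $\delta'=\delta/(T+1)$. Let $V_0$ be any
$r$-dimensional subspace. Let $Q_0$ be the constant obtained by estimating $\E[y]$ with
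Fact~\ref{fact:mom}, with $\eta=1$ and failure probability $\delta'$. When this succeeds,
$\norm{P-Q_0}^2=\Var(P)+(Q_0-\E[y])^2\le2\Var(P)$.

For $0\le t<T$, set $(V_{t+1},Q_{t+1})=\textsc{Refine}(V_t,Q_t,\delta')$, and output
$(V_T,Q_T)$. By Theorem~\ref{thm:refine} and a union bound, with probability at least
$1-\delta$,
\[
\norm{P-Q_T}^2\le2e^{-\kappa^2T/2}\Var(P)\le\gamma\Var(P).
\]
The number of samples is $O_{r,d}(T(n+\ln(1/\delta')))=O_{r,d}(N)$, and the time is
$O_{r,d}(Nn^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:predict} with $\gamma=\alpha\epsilon^2/(2rd)$. Output the stored
basis $u_1,\ldots,u_r$ of $V$ and the polynomial $g$ that represents $Q$ in this basis.
Item 1 follows from Lemma~\ref{lem:subspace}, and item 2 holds because
$\gamma\le\epsilon$.

Here $L=O_{r,d,\alpha}(\ln(1/\epsilon))$ and
$n+\ln(L/\delta)\le n+L+\ln(1/\delta)=O(nL\ln(n/\delta))$. So for some $C=C(r,d,\alpha)$,
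the algorithm uses at most $N'=Cn\ln(n/\delta)\ln^2(1/\epsilon)$ samples and at most
$N'n^2$ time. Since $\ln(n/\delta)\ge1/2$, we have $N'\le N$ for $c_0=1$ and $C_0=2^dC$.
\end{proof}

\appendix

\section{An Explicit Exponent for Lemma~\ref{lem:power}}\label{app:explicit}

The compactness argument can be replaced by two classical facts.
\begin{itemize}
\item \emph{Gauss--Hermite quadrature} \cite{Sze75}. There is a probability measure on
$d$ points of $[-2\sqrt d,2\sqrt d]$ whose moments up to order $2d-1$ are those of
$\N(0,1)$.
\item \emph{Markov's inequality on a ball} \cite{Kel28}. If a polynomial $q$ of degree at
most $d$ satisfies $|q|\le A$ on a Euclidean ball of radius $R$, then
$|\nabla q|\le d^2A/R$ on that ball.
\end{itemize}

\begin{lemma}
Inequality \eqref{eq:sup}, and hence Lemma~\ref{lem:power}, holds with $m=1024\,kd^5$.
\end{lemma}

\begin{proof}
Let $\rho=2\sqrt{kd}$ and $R=16d^2\rho$, so that $m=R^2$. Let $A=\max_{|z|\le R}|q(z)|$,
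attained at $z_0$. By Markov's inequality, $q$ is $A/(16\rho)$-Lipschitz on
$\{|z|\le R\}$.

Quadrature in each coordinate writes $0=\E[q]$ as a convex combination of values of $q$ on
$\{|z|\le\rho\}$. So $q$ has a zero in this ball, and $|q|\le A/8$ throughout it. The ball
contains $K$, since $4kd\ge2k+2$.

Now consider the ball of radius $4\rho$ centered at $(1-4\rho/R)z_0$. It lies in
$\{|z|\le R\}$ and within distance $8\rho$ of $z_0$, so $|q|\ge A/2$ on it. It contains a
cube of side $8\rho/\sqrt k>\sqrt{2\pi}$, so its Gaussian measure is at least
$e^{-R^2/2}$. Therefore $\norm{q}_m\ge e^{-1/2}A/2\ge A/4\ge2\max_K|q|$.
\end{proof}

With $k=2r$ and this $m$, both $B$ and $1/\kappa$ are at most $(2rd)^{O(rd^6)}$. The
factors hidden in Theorems~\ref{thm:refine} and~\ref{thm:predict} are polynomial in $B$,
$1/\kappa$ and $(2rd)^d$, so they obey a bound of the same form.

\end{document}
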